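\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newtheorem{teoABC}{Theorem}
\renewcommand{\theteoABC}{\Alph{teoABC}}
\newtheorem{proABC}[teoABC]{Proposition}

\theoremstyle{remark}
\newtheorem{eje}[teo]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Saturability in small dimensions]{A short proof of saturability
  in small dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Gonz\'alez-S\'anchez and Klopsch showed that a torsion-free $p$-adic
  analytic pro-$p$ group $G$ is saturable as soon as $\dim(G) < p$,
  and that this bound is best possible.

  We give a short proof which starts from Lazard's definition. An
  index count shows that $|G:G^p| \leq p^{\dim(G)}$. For odd $p$ this
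  forces $\gamma_{p-1}(G) \subseteq G^p$, and a saturated valuation
  can then be written down. Beyond elementary facts about pro-$p$
  groups, we use only the existence of an open uniform subgroup and
  the Hall-Petrescu formula.
\end{abstract}

\maketitle

\section{Introduction}

The Lie theory of $p$-adic analytic groups, as developed by
Lazard~\cite{La65}, attaches a $\Z_p$-Lie lattice to every saturable
pro-$p$ group. Saturability means that the group carries a valuation
which is compatible with commutators and with the extraction of $p$th
roots. Uniform pro-$p$ groups in the sense of \cite{DDMS} have such
valuations, and so do many groups which are not uniform;
see~\cite{Kl05}, and \cite{Pe26} for recent constructions in reductive
groups. A saturable group is necessarily torsion-free.
Gonz\'alez-S\'anchez and Klopsch \cite[Theorem~A]{GK} discovered that
in small dimensions there is no other obstruction.

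\begin{teoABC}[Gonz\'alez-S\'anchez, Klopsch] \label{teo_A}
  Let $p$ be a prime. If $G$ is a torsion-free $p$-adic analytic
  pro-$p$ group with $\dim(G) < p$, then $G$ is saturable. The
  conclusion fails for some such group with $\dim(G) = p$.
\end{teoABC}

The purpose of this note is to give a simpler proof of
Theorem~\ref{teo_A}.

\subsection{Counting $p$th powers}

For odd $p$, a pro-$p$ group $G$ is called \emph{potent} if
$\gamma_{p-1}(G) \subseteq G^p$; see~\cite{GJ}. This holds whenever
$|G:G^p| < p^p$, for the simple reason that $G/G^p$ is then too small
to have nilpotency class $p-1$. Our proof has two parts. The first is a
known criterion, for which we supply a direct argument.

\begin{proABC} \label{pro_B}
  Let $p$ be odd, and let $G$ be a torsion-free, finitely generated,
  potent pro-$p$ group. Then $G$ is saturable, and every element of
  $G^p$ has exactly one $p$th root in $G$.
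\end{proABC}

The second part says that the required bound on the index passes from
an open subgroup to the whole group.

\begin{proABC} \label{pro_C}
  Let $G$ be a torsion-free pro-$p$ group with an open subgroup $U$
  such that $|U:U^p| < p^p$. Then $|G:G^p| \leq |U:U^p|$.
\end{proABC}

Taking $U$ uniform, one obtains the first assertion of
Theorem~\ref{teo_A}.

\subsection{Relation to earlier work}

The only previous proof known to us is the original one
\cite[Proposition~4.1]{GK}. It climbs from an open saturable subgroup
to $G$ in steps of index $p$, and we retain this scheme. Given a
saturable subgroup $N$ of index $p$, the authors of \cite{GK} study the
group $G/N^p$, whose order is at most $p^p$. The difficult case arises
when this group has nilpotency class $p-1$. They treat it by means of
regular $p$-groups, the theory of PF-embedded subgroups from
\cite{FGJ}, a determination of the lower central series of $G$ and the
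uniqueness of the infinite pro-$p$ group of maximal class. This leads
to $\gamma_p(G) \subseteq \Phi(G)^p$, and saturability is then deduced
from the characterisation of saturable groups in \cite{GS}.

We use none of these tools. The observation which removes the difficult
case is that $G^p$ is strictly larger than $N^p$, so that $G/G^p$ has
order at most $p^{p-1}$. Once $G$ is known to be saturable, the
equality $|G:G^p| = p^{\dim(G)}$ follows from \cite[III~(3.1)]{La65}.
What is new here is that the bound is established first, and
saturability is derived from it.

Several ingredients have precedents. The argument showing that
$g^p \notin N^p$ for $g \in G \setminus N$ appears, for uniform $N$, in
a paper of Klopsch and Snopce \cite[Lemma~2.5]{KS}. The successive
approximation in Lemma~\ref{lem:roots} occurs in the proof of
\cite[Theorem~1.5]{KS}, where the same index bound is obtained for
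groups which are assumed to have an injective $p$th power map and an
open PF-embedded subgroup. That paper quotes Theorem~\ref{teo_A} and
does not reprove it. Proposition~\ref{pro_B} is a special case of the
results of \cite{GS}, and the series used in our proof is modelled on
Lazard's $(t,p)$-filtrations \cite[II~(3.2)]{La65}, with
$t = 1/(p-2)$. The group of dimension $p$ is the one given in
\cite[Example~4.2]{GK}; we test it directly against the axioms for a
valuation.

\smallskip

\noindent
\textit{Organisation.} Section~\ref{sec:prelim} contains the definition
of saturability and the two results which we quote.
Proposition~\ref{pro_B} is proved in Section~\ref{sec:potent}.
Proposition~\ref{pro_C} and Theorem~\ref{teo_A} are proved in
Section~\ref{sec:dim_p}.

\smallskip

\noindent
\textit{Notation.} The prime $p$ is arbitrary unless stated otherwise,
and $\N = \{1,2,\ldots\}$. Subgroups are closed, and generation is
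meant topologically. We write $H^p$ for the subgroup generated by the
$p$th powers in $H$, $\Phi(H)$ for the Frattini subgroup and
$\gamma_i(H)$ for the $i$th term of the lower central series. Our
conventions are $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$; longer
commutators are left-normed.


\section{Valuations and uniform subgroups} \label{sec:prelim}

A \emph{$p$-valuation} on a group $G$ is a map
$\omega \colon G \to \mathbb{R} \cup \{\infty\}$ such that, for all
$x,y \in G$,
\begin{enumerate}
\item[(V1)] $\omega(x) > 1/(p-1)$, and $\omega(x) = \infty$ if and only
  if $x = 1$;
\item[(V2)] $\omega(xy^{-1}) \geq \min\{\omega(x),\omega(y)\}$;
\item[(V3)] $\omega([x,y]) \geq \omega(x) + \omega(y)$;
\item[(V4)] $\omega(x^p) = \omega(x) + 1$.
\end{enumerate}
A finitely generated pro-$p$ group $G$ is \emph{saturable} if its
topology is defined by a $p$-valuation $\omega$ which also satisfies
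\begin{enumerate}
\item[(V5)] every $x \in G$ with $\omega(x) > p/(p-1)$ is a $p$th power
  in $G$.
\end{enumerate}
See \cite[III~(2.1)]{La65}. Lazard's requirement that $G$ be complete
is automatic here, by compactness.

We quote two textbook results. First, every $p$-adic analytic pro-$p$
group $G$ has an open uniform subgroup $U$, and the minimal number of
generators of $U$ is $\dim(G)$; see \cite[Corollary~8.34 and
Theorem~8.36]{DDMS}. Since $\Phi(U) = U^p$, this means that
\begin{equation} \label{eq:uniform}
  |U:U^p| = p^{\dim(G)}.
\end{equation}
Secondly, the Hall-Petrescu formula \cite[III, Satz~9.4]{Hu} implies
that any two elements $x,y$ of a pro-$p$ group satisfy
\begin{equation} \label{eq:HP}
  (xy)^p \equiv x^p y^p \pmod{\gamma_2(H)^p \gamma_p(H)}, \qquad
  \text{where } H = \langle x,y \rangle.
\end{equation}


\section{Potent groups} \label{sec:potent}

In this section $p$ is odd, $e := p-2$, and $G$ is a finitely generated
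pro-$p$ group with $\gamma_{e+1}(G) \subseteq G^p$. Define normal
subgroups $G_n$, $n \in \N$, by
\begin{equation} \label{eq:def}
  G_n :=
  \begin{cases}
    \gamma_n(G)\, G^p & \text{if $n \leq e+1$,} \\[2pt]
    G_{n-e}^p \prod_{i+j=n} [G_i,G_j] & \text{if $n \geq e+2$.}
  \end{cases}
\end{equation}
Thus $G_1 = G$ and $G_{e+1} = G^p$. For all $i,j,n \in \N$ we have
\begin{equation} \label{eq:filt}
  [G_i,G_j] \subseteq G_{i+j} \qquad \text{and} \qquad
  G_n^p \subseteq G_{n+e}.
\end{equation}
For $i+j \leq e+1$ the first inclusion is seen by computing modulo
$G^p$. All other cases are built into the definition.

\begin{lem} \label{lem:series}
  The groups $G_n$ form a descending series of open subgroups with
  trivial intersection. Moreover,
  \begin{equation} \label{eq:additive}
    (xy)^p \equiv x^p y^p \pmod{G_{n+e+1}} \qquad
    \text{for all $x \in G$ and $y \in G_n$.}
  \end{equation}
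\end{lem}

\begin{proof}
  Clearly, $G_1 \supseteq \ldots \supseteq G_{e+1}$. If the series
  descends as far as $G_n$, where $n \geq e+1$, then
  $G_{n+1-e}^p \subseteq G_{n-e}^p \subseteq G_n$, and
  $[G_i,G_j] \subseteq [G_{i-1},G_j] \subseteq G_n$ whenever
  $i+j = n+1$ and $i \geq j$. Hence $G_{n+1} \subseteq G_n$. Now
  \eqref{eq:filt} gives $\Phi(G_n) \subseteq G_{n+1}$, so each $G_n$ is
  open, by induction. In a finite continuous quotient $P$ of $G$, the
  images of the $G_n$ are eventually equal to some normal subgroup $K$.
  Taking $n$ large in \eqref{eq:def}, we find that
  $K \subseteq K^p[K,P]$, which forces $K = 1$. Hence
  $\bigcap G_n = 1$.

  Finally, let $H = \langle x,y \rangle$ with $y \in G_n$. Then
  $\gamma_2(H) \subseteq G_{n+1}$, and by \eqref{eq:filt} both
  $\gamma_2(H)^p$ and $\gamma_p(H)$ lie in $G_{n+e+1}$. So
  \eqref{eq:additive} follows from \eqref{eq:HP}.
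\end{proof}

\begin{lem} \label{lem:generation}
  For every $n \in \N$ we have $G_{n+e} = G_n^p\, G_{n+e+1}$.
\end{lem}

\begin{proof}
  For $n = 1$ this holds because $G_{e+1} = G^p$. Let $n \geq 2$, put
  $K := G_n^p\, G_{n+e+1}$ and argue by induction. By \eqref{eq:def} it
  suffices to prove that $[G_i,G_j] \subseteq K$ whenever $i+j = n+e$
  and $i \geq j$.

  \smallskip

  \noindent \textit{Case 1:} $i > e$. By induction,
  $G_i = G_{i-e}^p\, G_{i+1}$. We have
  $[G_{i+1},G_j] \subseteq G_{n+e+1}$. For $x \in G_{i-e}$ and
  $y \in G_j$ the commutator $[x,y]$ lies in $G_n$, so
  \eqref{eq:additive} gives
  $$
  [x^p,y] = x^{-p} (x[x,y])^p \equiv [x,y]^p \equiv 1 \pmod{K}.
  $$
  Hence $[G_i,G_j] \subseteq K$.

  \smallskip

  \noindent \textit{Case 2:} $i \leq e$. Then
  $G_i = \gamma_i(G) G_{i+1}$ and $G_j = \gamma_j(G) G_{j+1}$, so that
  $$
  [G_i,G_j] \subseteq \gamma_{n+e}(G)\, G_{n+e+1} \subseteq
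  [G_{n+e-1},G_1]\, G_{n+e+1}.
  $$
  As $n+e-1 > e$, the right-hand side lies in $K$ by Case~1.
\end{proof}

\begin{lem} \label{lem:roots}
  Let $x \in G$ and $n \in \N$. Then every $w \in x^p G_{n+e}$ has a
  $p$th root in $x G_n$.
\end{lem}

\begin{proof}
  By \eqref{eq:additive}, taking $p$th powers induces for each $m$ a
  homomorphism $G_m \to G_{m+e}/G_{m+e+1}$, and this is onto by
  Lemma~\ref{lem:generation}. Starting from $x_n := x$, we construct
  elements $x_m$, $m \geq n$, with $w \in x_m^p G_{m+e}$. Given $x_m$,
  choose $u \in G_m$ with $w \equiv x_m^p u^p$ modulo $G_{m+e+1}$ and
  put $x_{m+1} := x_m u$. Then $w \in x_{m+1}^p G_{m+e+1}$, by
  \eqref{eq:additive}. The sequence $(x_m)$ converges to an element of
  $xG_n$ whose $p$th power is $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_B}]
  Suppose now that $G$ is torsion-free. If $x^p \in G_{n+e}$, then
  Lemma~\ref{lem:roots} provides a $p$th root of $1$ in $xG_n$. This
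  root must be $1$, so $x \in G_n$. Together with \eqref{eq:filt} this
  shows that
  \begin{equation} \label{eq:shift}
    x \in G_n \quad \Longleftrightarrow \quad x^p \in G_{n+e}
    \qquad (x \in G,\ n \in \N).
  \end{equation}
  Define
  $$
  \omega(x) := \sup \{ n/e \mid x \in G_n \}.
  $$
  Then $\omega(x) \geq 1/e > 1/(p-1)$. By Lemma~\ref{lem:series}, the
  map $\omega$ satisfies (V1) and (V2) and defines the topology of $G$.
  Axioms (V3) and (V4) follow from \eqref{eq:filt} and \eqref{eq:shift}
  respectively. Every element of valuation greater than $1$ lies in
  $G_{e+1} = G^p$, and every element of this group is a $p$th power, by
  Lemma~\ref{lem:roots} with $x = 1$ and $n = 1$. Thus (V5) holds and
  $G$ is saturable.

  To see that roots are unique, suppose that $(xy)^p = x^p$. If
  $y \in G_n$, then $y^p \in G_{n+e+1}$ by \eqref{eq:additive}, and
  hence $y \in G_{n+1}$ by \eqref{eq:shift}. It follows that
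  $y \in \bigcap G_n = 1$.
\end{proof}


\section{Groups of dimension at most $p$} \label{sec:dim_p}

The prime $p$ is again arbitrary. We need Proposition~\ref{pro_B} in
the following form.

\begin{cor} \label{cor:index}
  Let $G$ be a torsion-free pro-$p$ group with $|G:G^p| < p^p$. Then
  $G$ is saturable, and every element of $G^p$ has exactly one $p$th
  root in $G$.
\end{cor}

\begin{proof}
  Since $G^p \subseteq \Phi(G)$, the group $G$ can be generated by
  $p-1$ elements. If $p$ is odd, then $G/G^p$, being of order at most
  $p^{p-1}$, has nilpotency class at most $p-2$. So $G$ is potent and
  Proposition~\ref{pro_B} applies. If $p = 2$, then $G$ is trivial or
  isomorphic to $\Z_2$, and both assertions are clear: on $\Z_2$ take
  $\omega = 2 + v_2$, where $v_2$ is the $2$-adic valuation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_C}]
  We use induction on $|G:U|$ and may assume that $U \neq G$. Let $N$
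  be a maximal subgroup of $G$ containing $U$; it is normal of index
  $p$. By induction, $|N:N^p| \leq |U:U^p| < p^p$, so
  Corollary~\ref{cor:index} applies to $N$.

  Choose $g \in G \setminus N$ and suppose that $g^p \in N^p$. Let $x$
  be the unique $p$th root of $g^p$ in $N$. Then $x^g$ is also such a
  root, so $x$ commutes with $g$. Hence $(gx^{-1})^p = 1$, although
  $gx^{-1} \neq 1$. This is impossible in the torsion-free group $G$.
  Therefore $G^p$ contains $N^p$ properly, and
  \[
  |G:G^p| \leq p^{-1} |G:N^p| = |N:N^p| \leq |U:U^p|. \qedhere
  \]
\end{proof}

It remains to show that the bound on the dimension cannot be relaxed.

\begin{eje} \label{eje:p}
  Let $A$ be the additive group of the local ring
  $\Z_p[\pi] = \Z_p[X]/(X^{p-1}-p)$. The unit $1+\pi$ belongs to the
  multiplicative pro-$p$ group $1 + \pi\Z_p[\pi]$, so we can form
  $G := \langle t \rangle \ltimes A$, where
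  $\langle t \rangle \cong \Z_p$ and $t$ acts as multiplication by
  $1+\pi$. As an extension of $\Z_p^{p-1}$ by $\Z_p$, the pro-$p$ group
  $G$ is torsion-free and $p$-adic analytic of dimension $p$.

  Let $a$ be a non-trivial element of $A$. Commutation with $t$ is
  multiplication by $\pi$, and $\pi^{p-1} = p$. In multiplicative
  notation this gives $a^p = [a,t,\ldots,t]$, with $p-1$ entries equal
  to $t$. For a $p$-valuation $\omega$ on $G$, axioms (V4), (V3) and
  (V1) would now yield
  $$
  \omega(a) + 1 = \omega(a^p) \geq \omega(a) + (p-1)\,\omega(t) >
  \omega(a) + 1.
  $$
  Hence $G$ admits no $p$-valuation at all. \hfill $\Diamond$
\end{eje}

\begin{proof}[Proof of Theorem~\ref{teo_A}]
  Let $G$ be a torsion-free $p$-adic analytic pro-$p$ group with
  $\dim(G) < p$. From \eqref{eq:uniform} and Proposition~\ref{pro_C} we
  obtain $|G:G^p| \leq p^{\dim(G)} < p^p$. By
  Corollary~\ref{cor:index}, the group $G$ is saturable. The second
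  assertion is proved by Example~\ref{eje:p}.
\end{proof}

For odd $p$ the proof also recovers the inclusion established in
\cite[Proposition~4.1]{GK}: in the notation of
Section~\ref{sec:potent}, Lemma~\ref{lem:roots} gives
$\gamma_p(G) \subseteq G_{2+e} = G_2^p = \Phi(G)^p$.


\end{document}
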